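\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CP}{{\mathbb{CP}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Face relations from the open mapping theorem]{Face relations for cubic planar graph Legendrians \\ from the open mapping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scharitzer and Shende that the face operators of a cubic planar graph
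annihilate the skein-valued curve count of every filling of the associated Legendrian surface.
The holomorphic curves at infinity are found, in all genera at once, by composing them with a single polynomial.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A Lagrangian in a noncompact Calabi-Yau 3-fold may bound holomorphic curves of every genus, and yet their
generating function is often governed by an equation with a handful of terms.  This is the open string form of
{\em quantum mirror symmetry}.  In the skein-valued curve counting of Ekholm and Shende \cite{SOB, ghost, bare},
the terms have a geometric meaning: they are the holomorphic curves which live entirely at infinity \cite{unknot}.
To write down the equation, one must find these curves and be sure that there are no others.

Treumann and Zaslow attached a Legendrian surface $\Lambda_\Gamma \subset S^5$ to a cubic planar graph $\Gamma$ \cite{TZ}.
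The combinatorial dg algebra of Casals and Murphy \cite{CM} suggests what the curves at infinity should be: one disk for each corner of each face.
Schrader, Shen, and Zaslow wrote down a corresponding $q$-difference operator for each face, and conjectured that it
annihilates an open Gromov-Witten partition function \cite{SSZ}.  Scharitzer and Shende proved a lift of this conjecture
to the HOMFLYPT skein \cite[Thm.~7.1]{SS}.

Their proof finds the curves with Ekholm's theory of Morse flow trees \cite{E}.  That theory does not admit the singularities which
the front of $\Lambda_\Gamma$ has at the vertices of $\Gamma$, so each vertex is perturbed into three swallowtails, and unwanted
trees are excluded case by case.  Two supplements to \cite{E} are also needed, one on the $C^1$ behavior of boundaries and one
on curves of higher genus.  Later work relating curves to flow lines on branched covers also goes through adiabatic
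limits \cite{CN, ELPS}.  The operators of different graphs can be compared by mutation \cite{SS2, HSZ},
but the geometric half of that comparison again uses flow trees.

\vspace{2mm}

Here we find the curves directly.  Draw an $n$-sided face with its vertices on the $n$ lines $\Re (x_1 + i x_2)^n = 0$, and extend
this real polynomial to a holomorphic function $H$ on $\C^2 = T^*\R^2$.  For a suitable front, zero is the only real value
of $H$ on the Lagrangian projection.  If $u$ is a holomorphic curve with boundary there, then by the open mapping theorem $H \circ u$ omits
all nonzero real numbers.  But at the positive puncture, a nonzero $H \circ u$ would have to sweep across the real axis.
So $H \circ u = 0$, and $u$ lies in one of $n$ complex lines, in each of which a single teardrop is visible.

The vertices are never perturbed, and the genus of $u$ plays no role.  Since the disks are explicit, and are rotations of one
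another, their transversality, framings, and signs can be read off.

\vspace{2mm}

We share with \cite{SS} the foundations of skein-valued counting, which are needed to state the theorem, and the principle
of \cite{unknot} that curves at infinity give relations.  Our 4-chain and capping path are adapted from theirs, but we use none of their
lemmas.  Several of our devices are old.  Disks are classified by composition with holomorphic functions in \cite{CO, Auroux}, localized by
shrinking a Reeb chord in \cite{EES}, and found by projection to $\CP^2$ in \cite{unknot}.  What we add is the model
of a face in Section \ref{sec: model}, together with its polynomial.

In \cite{SS}, faces are tacitly embedded polygons.  This fails only if $\Gamma$ has a bridge.  We cover such graphs too,
by reducing to the case $n=1$; for this reduction alone we use Murphy's $h$-principle \cite{Murphy}.

\section{The face operators} \label{sec: face}

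Let $\Gamma$ be a connected trivalent graph on the oriented sphere $S^2$.  We write $(x, p, y)$ for coordinates on $J^1 S^2$, with
contact form $dy - p\, dx$.  Choose $f_\Gamma \ge 0$ with zero set $\Gamma$, so that the two sheets $y = \pm f_\Gamma$
are smooth over the faces, cross transversely over the edges, and near each vertex are given by $y = \pm \Re \psi^{3/2}$ for some
local coordinate $\psi$ with values in $\C$.  They form the front of a smooth Legendrian.  Taking $f_\Gamma$ small, we place it in a
standard neighborhood $N \subset J^1 S^2$ of the Legendrian unknot $S^2 \subset S^5$.  The result is $\Lambda = \Lambda_\Gamma$.
Different choices of $f_\Gamma$, and isotopic drawings of $\Gamma$, are connected by families of such choices \cite{TZ, CZ}.

The projection $\pi: \Lambda \to S^2$ is a double cover branched at the vertices, and we use it to orient $\Lambda$.
Over a face $F$ lie an upper sheet $F^+$ and a lower sheet $F^-$.  Choose a point $p_F$ in each face, with preimages $p_F^\pm$, and put
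$\mathfrak{p}_\Gamma = \sum_F (p_F^+ - p_F^-)$.

We write $Sk(\Lambda, \mathfrak{p}_\Gamma)$ for the framed HOMFLYPT skein of $\Lambda \times \R$, in the variables $a, z$,
with framing lines $\mathfrak{p}_\Gamma \times \R$.  Crossing such a line multiplies a link by $a^{\pm 1}$.  In the variant
$Sk(\Lambda, \mathfrak{p}_\Gamma, (-1)^{\mathfrak{p}_\Gamma})$, it multiplies by $-a^{\pm 1}$.  A simple closed curve
$C \subset \Lambda \setminus \mathfrak{p}_\Gamma$, framed by the $\R$ direction, gives an element $[C]$ of either.

Let $\sigma$ be a spin structure on $\Lambda \setminus \mathfrak{p}_\Gamma$.  For an immersed loop $C$, put $\sigma(C) = 1$ if the
tangent frame of $C$ lifts to a loop in the spin bundle (the `Lie group' spin structure), and $\sigma(C) = 0$ otherwise.
Write $[C]_\sigma = (-1)^{1 + \sigma(C)} [C]$.

\begin{definition} \cite{SS}
Let $v = v_1, \ldots, v_n$ be the vertices of $F$, in counterclockwise order.  For $k \ge 2$, take an arc in $F$ which runs
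counterclockwise from $v_1$ to $v_k$, close to $\partial F$.  Let $\ell_k$ be its preimage, oriented from $v_1$ to $v_k$ in $F^+$ and
back in $F^-$.  The {\em face operator} is
$$A_{\Gamma, F, v} = a^{-1} [\bigcirc] + [\ell_2]_\sigma + \cdots + [\ell_n]_\sigma.$$
\end{definition}

\section{Curve counts and the shortest chord} \label{sec: counts}

A {\em filling} is a Calabi-Yau 3-fold $X$ and a Maslov zero Lagrangian $L$, with convex end modeled on the
symplectization $\R_t \times (S^5, \Lambda)$.  We orient $L$ so that its end is $\Lambda \times \R$ with $\R$ pointing into $L$;
as noted in \cite{SS}, the other convention exchanges $a$ and $a^{-1}$.

To count curves one fixes a spin structure on $L$, a vector field $w$, and a 4-chain $W$ with $\partial W = 2L$ which leaves $L$
in the directions $\pm Jw$.  The interior of $W$ meets $L$ in the framing lines.  A holomorphic curve $u$ has weight
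$\pm z^{-\chi(u)} a^{u \cdot W} [\partial u]$, where $\partial u$ is framed by $w$ and $u \cdot W$ counts interior intersections.
The weighted count of compact, possibly disconnected, curves is an element $\Psi_{X,L}$ of a completed skein of $L$,
on which the skein of $\Lambda$ acts.\footnote{If classes in $H_2(X,L)$ are recorded, a link in $\Lambda \times \R$ acts with the
class it determines in $H_2(S^5, \Lambda) = H_1(\Lambda)$.}
One may also use $W$ as a background class.  Then the spin structure is {\em twisted}, meaning that it is defined off the framing lines
and does not extend across them, and one uses the skein with signs.

We take two facts from this theory.  The first is that $\Psi_{X,L}$ is invariant under deformation \cite{SOB, ghost, bare}.
In particular we may change the contact form and move $\Lambda$ by Legendrian isotopy, as is also done in \cite{SS}.  The second is:

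\begin{lemma} \label{recursion} \cite[Sec.~3]{unknot}
Let $\rho$ be a nondegenerate index one Reeb chord of $\Lambda$, shorter than all other chords and all closed orbits.
Consider the curves in $\R \times (S^5, \Lambda)$ whose only puncture is a positive one at $\rho$, and suppose they are transversely cut out.
Close up their boundaries by a fixed framed arc lying at larger $t$, and let $A_\rho$ be their weighted count modulo translation.
Then $A_\rho \Psi_{X,L} = 0$.
\end{lemma}
\begin{proof}
We recall the argument.  Curves in $(X,L)$ with one positive puncture at $\rho$ come in one-dimensional families, so the weighted count of
the ends of these families is zero.  The walls and ends which occur in the interior cancel by the skein relations.  The remaining ends are
SFT buildings \cite{BEHWZ}.  As $\rho$ is shortest, a nontrivial level with positive puncture $\rho$ has no negative punctures.
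Each building thus consists of a curve counted by $A_\rho$ and a compact curve in $(X,L)$.
\end{proof}

The theorem concerns particular data at infinity.  For a positive function $g$ on $S^2$, let $U_g$ be the sum of the two 3-chains
swept out in $N$ by $\Lambda + \tau\, j^1 g$, for $\tau \ge 0$ and for $\tau \le 0$, each oriented to have boundary $\Lambda$.
The direction of the sweep is $g\, \partial_y + \nabla g \cdot \partial_p$.  Modulo $T\Lambda$, this is $J \xi_g$, where
$$\xi_g = g\, \partial_t + \nabla_\Lambda g$$
and $\nabla_\Lambda g$ is the gradient of $g \circ \pi$ for the metric induced by $J$.
The interior of $U_g$ meets $\Lambda$ exactly over the critical points of $f_\Gamma / g$ in the faces.

\begin{definition} \label{standard}
We call $(w, W)$ {\em standard} if at infinity $w = \xi_g$ and $W = \R \times U$, where $U \cap N$ agrees with $U_g$
except over a disk $O$ in the interior of one face.
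\end{definition}

The data of \cite[Construction 5.3]{SS} are of this kind with $g = 1$, up to a small perturbation near the Reeb chords.
Their framing lines are $\mathfrak{p}_\Gamma \times \R$, and $O$ accommodates the Reeb chord of the unknot.

\begin{remark} \label{deform}
Standard data can be carried along any deformation of $\Gamma$, $f_\Gamma$, $g$, and $O$: redefine $U_g$ at each moment, drag the rest of $U$
along with $O$, and add the trace of the outer boundary of $U_g$, which lies in $\partial N$.
Throughout, the framing lines at infinity stay over the faces, while the $\ell_k$ may be kept as close as we like to $\pi^{-1}(\Gamma)$.
So such deformations do not affect whether $A_{\Gamma, F, v} \Psi_{X,L}$ vanishes.
\end{remark}

\section{A model face and its polynomial} \label{sec: model}

We begin with an exercise in one complex variable.

\begin{lemma} \label{corner}
Let $S$ be a compact connected Riemann surface with boundary.  Let $h: S \to \C$ be continuous, holomorphic in the interior, and
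such that $h(\partial S) \cap \R \subset \{0\}$.  Suppose that, for an upper half-disk coordinate $\zeta$ at some boundary point and some $0 < \phi < \pi/2$,
$$h(\zeta) \in e^{-i\phi}\, \R \quad \mbox{for } \zeta > 0, \qquad \qquad h(\zeta) \in e^{i\phi}\, \R \quad \mbox{for } \zeta < 0.$$
Then $h = 0$.
\end{lemma}
\begin{proof}
By the open mapping theorem, the frontier of the compact set $h(S)$ lies in $h(\partial S)$.  So $h$ omits every unbounded connected set which is
disjoint from $h(\partial S)$.  In particular it omits $\R_{>0}$ and $\R_{<0}$.

The function $e^{i\phi} \zeta^{-2\phi/\pi} h$ is real on both halves of the real axis, so extends by reflection to a punctured disk.
The singularity is removable because $2\phi/\pi < 1$.  If $h \ne 0$, then
$$h = c\, e^{-i\phi}\, \zeta^{2\phi/\pi + j}\, (1 + O(\zeta)), \qquad c \in \R \setminus 0, \quad j \ge 0.$$
Along a small semicircle, the argument of $h/c$ runs from $-\phi$ to $\phi + j\pi$.  Thus $h$ takes a nonzero real value; contradiction.
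\end{proof}

\begin{construction} \label{model}
Fix $n \ge 1$ and use polar coordinates $(r, \theta)$ on $\R^2$.  Let $\theta_k = (k - \frac12)\pi/n$ for $k = 1, \ldots, n$; these are
the zeros of $\cos n\theta$ in the upper half plane.  Choose smooth functions $s(r)$ and $b(r)$ such that:
\begin{itemize}
\item $s = (1 - r^2/2)^{2/3}$ near $0$, $\; s' < 0$ for $r > 0$, and $s(1) = 0$;
\item $b = 0$ near $0$, $\; b' \ge 0$, and $b(1) > 0$;
\item $-s = b = r^{4/3}$ for $r \ge 2$.
\end{itemize}
Let $m(\theta)$ be a smooth nondecreasing function of the angular distance from $\theta$ to $\{\theta_1, \ldots, \theta_n\}$, equal to this distance when it is small
and constant once it exceeds $\pi/4n$.  Put
$$\psi = s(r) + i\, b(r)\, m(\theta), \qquad \qquad f = \Re \psi^{3/2} \qquad (0 \le \arg \psi \le \pi).$$
\end{construction}

The zero set of $f$ consists of the boundary of the star-shaped region $F = \{\sqrt{3}\, s > bm\}$ and the $n$ {\em legs}
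$\{\theta = \theta_k,\ r \ge 1\}$.  So $F$ is a polygon with vertices $v_k = e^{i\theta_k}$.  Near $\theta = \theta_k$
we may replace $m = |\theta - \theta_k|$ by $\theta - \theta_k$, since conjugating $\psi$ does not change the pair $\pm f$.  This makes
$\psi$ a smooth local coordinate at $v_k$.  Writing $\psi^{1/2} = w_1 + i w_2$ with $w_1, w_2 \ge 0$, we have
$$f_r = \tfrac32 (w_1 s' - w_2 b' m), \qquad \qquad f_\theta = -\tfrac32 w_2 b m'.$$
Note that $w_1$ vanishes only on the legs, and that $m' \sin 2n\theta \le 0$.  So away from the origin and the legs,
\begin{equation} \label{monotone}
f_r < 0 \qquad \mbox{and} \qquad f_\theta \sin 2n\theta \ge 0.
\end{equation}
On the open legs, $f_r = 0$ and the one-sided values of $f_\theta$ are nonzero.  Hence $y = \pm \epsilon f$ is a front of the kind
considered in Section \ref{sec: face}, and its only Reeb chord is over the origin.

Identify $T^* \R^2$ with $\C^2$ by $Z_j = x_j + i p_j$.  The Lagrangian projection is
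$$M = \{ x \pm i \epsilon \nabla f(x) \} \subset \C^2.$$
Near the origin $f = 1 - r^2/2$, so the upper and lower sheets are $e^{-i\beta} \R^2$ and $e^{i\beta} \R^2$, where $\tan \beta = \epsilon$.
For $r \ge 2$ the function $f$ is homogeneous of degree two, so $M$ is a cone.  In particular $|\nabla f|/r$ is bounded.

Now consider the polynomial
$$H = \tfrac12 \big( (Z_1 + i Z_2)^n + (Z_1 - i Z_2)^n \big).$$
On $\R^2$ it equals $r^n \cos n\theta$.  Its zero set is the union of the complex lines $E_k = \C \cdot (\cos \theta_k, \sin \theta_k)$.

\begin{lemma} \label{barrier}
For small $\epsilon$, the only real value of $H$ on $M$ is zero.
\end{lemma}
\begin{proof}
At a point of $M$ with $x \ne 0$, put
$$\eta = \frac{p_1 + i p_2}{x_1 + i x_2} = \pm \epsilon \left( \frac{f_r}{r} + i \frac{f_\theta}{r^2} \right),$$
which is uniformly small.  Then $Z_1 + iZ_2 = r e^{i\theta} (1 + i\eta)$ and $Z_1 - iZ_2 = r e^{-i\theta}(1 + i \bar\eta)$, whence
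$$\Im H = r^n \big( \cos n\theta \, \Re P(\eta) - \sin n\theta \, \Im P(\eta) \big), \qquad P(\eta) = \frac{(1 + i\eta)^n - (1 - i\eta)^n}{2i}.$$
The polynomial $P$ is real and odd, so preserves both axes, and $P'(0) = n > 0$.  Integrating $P'$ along segments perpendicular to the axes, we see that for small $\eta$
the real and imaginary parts of $P(\eta)$ have the same signs as those of $\eta$.

If $\cos n\theta \ne 0$, then on the sheet $y = \epsilon f$ we find from \eqref{monotone} that
$$\cos n\theta \, \Im H = r^n \big( \cos^2 n\theta \, \Re P(\eta) - \tfrac12 \sin 2n\theta \, \Im P(\eta) \big) < 0.$$
On the other sheet the sign is reversed.  Either way, $H$ is not real.

If $\cos n\theta = 0$ and $H$ is real, then $\eta$ is real.  So $Z = (1 + i\eta) x$ lies on some $E_k$, and $H = 0$.
\end{proof}

Fix $\epsilon$ as in the lemma, and with $n \beta < \pi/2$.  Let us describe $M \cap E_k$, the locus where $x$ and $\nabla f$ are both
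multiples of $(\cos\theta_k, \sin\theta_k)$.  It misses the open leg.  On the rest of the real line through $v_k$ we have $f_\theta = 0$.  So in $E_k \cong \C$ we see the curve
$$\Big\{ \tau \pm i \epsilon \tfrac{d}{d\tau} f(\tau v_k) \; : \; \tau \le 1 \Big\}.$$
Its two branches join at $\tau = 1$, cross at $\tau = 0$, and are otherwise disjoint.  Its complement has just one bounded component,
the teardrop $D_k$ over $0 \le \tau \le 1$.

A {\em curve with one positive corner} will mean a holomorphic map $u: S \to \C^2$, with $S$ as in Lemma \ref{corner}, whose boundary lifts
continuously to the Legendrian except at one point, where it jumps from the lower to the upper end of the chord.
By Stokes' theorem, its area is the length $2\epsilon$ of the chord.  The $D_k$ are examples.

\begin{proposition} \label{teardrops}
Every curve with one positive corner, of whatever topology, is an isomorphism onto one of $D_1, \ldots, D_n$.
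These disks are rigid and transversely cut out.
\end{proposition}
\begin{proof}
In a half-disk coordinate at the corner, $u$ sends $\zeta > 0$ to $e^{-i\beta} \R^2$ and $\zeta < 0$ to $e^{i\beta} \R^2$.
As $H$ is real and homogeneous, Lemma \ref{barrier} lets us apply Lemma \ref{corner} to $H \circ u$, with $\phi = n\beta$.
So $H \circ u = 0$, and $u$ maps to a single line $E_k$.  By the open mapping theorem, $u$ omits the unbounded components of $E_k \setminus M$, and
so is a branched cover of $D_k$.  Since $u$ and $D_k$ have the same area, the degree is one.

Near $\partial D_k$, the surface $M$ is invariant under the reflection fixing $E_k$.  So the linearized problem
splits into two scalar problems, tangent and normal to $E_k$.  The tangent line to $\partial D_k$ turns through the angle $\pi + 2\beta$.
The normal boundary condition is $i\R$ at $v_k$, and elsewhere is spanned by
$$1 \pm i \epsilon \left( f_r / r + f_{\theta\theta} / r^2 \right).$$
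By \eqref{monotone}, $f_{\theta\theta} \le 0$ along the ray, and the quantity in parentheses is negative.  Thus the normal line passes from $e^{-i\beta}\R$ to $e^{i\beta}\R$
without ever being real, and turns through $-\pi + 2\beta$.

To remove the corner, divide sections by the coordinate function of $E_k$.  This function vanishes only at the corner, and its argument increases by $2\beta$ along $\partial D_k$.
We obtain scalar Riemann-Hilbert problems on the closed disk with Maslov indices $1$ and $-1$.  These are surjective, with kernels of dimensions $2$ and $0$
\cite[Thm.~C.1.10]{MS}.  The two dimensions are the automorphisms of the once-punctured disk.
\end{proof}

\section{Chords, disks, and knots} \label{sec: implant}

Let $F$ be a face of $\Gamma$ whose closure is an embedded $n$-gon, and let $v$ be a vertex of $F$.  We now put $F$ in the position of the model.

Use the round contact form on $S^5$, whose Reeb orbits are the fibers of the Hopf map $\Pi: S^5 \to \CP^2$.
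Draw the unknot in a small Darboux chart in the usual way, so that $\Pi$ embeds it apart from one double point.
Choose oriented coordinates $x$ centered at some other point of the unknot.  If $N$ is thin, then $(x,p)$ are Darboux coordinates on a small ball
$B \subset \CP^2$, over which lies no other part of $N$.  Choose a compatible almost complex structure on $\CP^2$ which on $B$ is that of $\C^2$, and let
$J$ be its cylindrical lift to $\R \times S^5$.

A neighborhood of $F$ meets $\Gamma$ in a polygon with legs.  So after an isotopy taking $v$ to $v_1$, we may assume that in our chart
$$f_\Gamma(x) = \epsilon \lambda^2 \, |f(x/\lambda)|,$$
and hence $\Pi(\Lambda) \cap B = \lambda M \cap B$.  By homogeneity, this formula is independent of $\lambda$ where $|x| \ge 2\lambda$, and we
extend $f_\Gamma$ over $S^2$ independently of $\lambda$.  We first fix $\epsilon$ so small that $\Lambda \subset N$ for all small $\lambda$, and then shrink $\lambda$.
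Let $\rho$ be the chord over the origin.

\begin{proposition} \label{curves}
For small $\lambda$, the chord $\rho$ satisfies the hypotheses of Lemma \ref{recursion}.  The curves counted by $A_\rho$ are $n$ disks
$u_1, \ldots, u_n$ in $\R \times N$, where $u_k$ lifts $\lambda D_k$.
\end{proposition}
\begin{proof}
The length of $\rho$ is $2\epsilon\lambda^2$.  Any other chord either runs nearly all the way around a Hopf fiber, or joins points in the part of $\Lambda$
which does not depend on $\lambda$.  So for small $\lambda$, the chord $\rho$ is shorter than all other chords and orbits.

A curve whose only puncture is a positive one at $\rho$ is connected.  It projects to a holomorphic curve in $\CP^2$ of area $2\epsilon\lambda^2$, passing through the center of $B$.
In the shell $B \setminus \frac12 B$, the Lagrangian $\Pi(\Lambda)$ is embedded and independent of $\lambda$.
By the monotonicity lemma \cite[Sec.~4]{Sikorav}, the area of a curve crossing this shell, with any boundary there on $\Pi(\Lambda)$,
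has a positive lower bound independent of $\lambda$.  So for small $\lambda$ the projection stays in $B$, and by Proposition \ref{teardrops} it is some $\lambda D_k$.

Over $B$, the functions $Z_1$, $Z_2$, and $t - |p|^2/2 + iy$ are holomorphic coordinates.  To lift $\lambda D_k$ is therefore to solve the Dirichlet problem for $y$, with boundary values
prescribed by $\Lambda$, and then to choose a harmonic conjugate.  So the lift exists, is unique up to translation in $t$, and lies in $\R \times N$ by the maximum principle.
The third coordinate adds to the linearized problem the operator $\bar\partial$ with real boundary values, which is surjective with kernel the translations
(see \cite[Lemma 8.2]{DR}).  Thus $u_k$ is transversely cut out and rigid modulo translation, and $\rho$ has index one.
\end{proof}

Fix such a $\lambda$.  Choose standard data with $g = 1 + \delta x_1$ near $F$, for a small $\delta > 0$.
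Away from the origin, $f/|df|$ is bounded on $F$.  So $f_\Gamma/g$ has a single critical point $p_F$ in $F$.  It is close to the origin, and on the negative $x_1$-axis.
If $O$ lies in $F$, move it into the quadrant $x_1, x_2 < 0$.  Then no framing line lies over the sector
$$Q = \{ x \in F \, : \, -\pi/2 \le \theta \le \theta_n \}.$$

Choose an embedded path $c$ in $Q$ from the origin to $v_1$.  We ask that it leave in the direction $-\partial_{x_2}$, stay in $\theta < \theta_1$, and
arrive transversely to the ray $\theta = \theta_1$.  Its preimage $\kappa$ runs from the lower end of $\rho$, through $v_1$, to the upper end.
Place $\kappa$ at a large constant value of $t$, and use it to close $\partial u_k$ to a knot $K_k$, framed throughout by $\xi_g$.

The projection $C_k \subset \Lambda$ of $K_k$ is the preimage of the union of $c$ and the segment from $0$ to $v_k$.
It has two corners, over the origin.  At each, the incoming and outgoing directions have $x_2$-components of the same sign, since $0 < \theta_k < \pi$.
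We round the corners so that this component stays nonzero.  Then $C_k$ is immersed.

\begin{lemma} \label{knots}
The disks $u_k$ meet the 4-chain only along their boundaries.  Moreover $[K_1] = a^{-1} [\bigcirc]$, and $[K_k] = [\ell_k]$ for $k \ge 2$.
\end{lemma}
\begin{proof}
At every point of $u_k$, both $x$ and $p$ are multiples of $(\cos\theta_k, \sin\theta_k)$.  Over the same $x$, points of $U_g$ have
$p = \pm \nabla f_\Gamma + \tau \delta \cdot (1,0)$.  The first term is such a multiple, and the second is not unless $\tau = 0$.  This proves the first claim.

Next we check that $g\, \partial_t + \tau \nabla_\Lambda g$ is nowhere tangent to $K_k$ for $0 \le \tau \le 1$, so that $K_k$ may equally be framed by $\partial_t$.
Along $\kappa$ this holds because $t$ is constant.  Elsewhere it suffices that $\nabla_\Lambda g$ be zero or transverse to $C_k$.
At $v_k$ it is zero.  Near the corners it points in the $x_1$ direction, so is transverse.  Over the rest of the segment, the reflection symmetry shows that the normal to $C_k$
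projects to the normal to the segment, on which $dg = \delta\, dx_1$ is nonzero.

For $k \ge 2$, the union of $c$ and the segment is an embedded arc from $v_1$ to $v_k$.  It is isotopic within $Q$ to the arc defining $\ell_k$, and the orientations agree.
So $[K_k] = [\ell_k]$.

The curve $C_1$ is a figure eight whose lobes lie over $Q$, so $K_1$ is an unknot with one kink.  To find its sign, take an oriented coordinate on $\Lambda$ at $v_1$
in which the segment lifts to the real axis, with $F^+$ on the positive side.  Then $\partial u_1$ runs in the direction $-1$.  Since $c$ arrives from $\theta < \theta_1$,
the arc $\kappa$ runs in a direction $e^{i\phi}$ with $0 < \phi < \pi/2$, and it has larger $t$.  The crossing is positive as seen from $t = +\infty$, hence negative for our orientation of $L$.
\end{proof}

\section{Signs by rotation} \label{sec: signs}

We recall how a rigid disk acquires a sign \cite{FOOO, EES-orientation}; for conventions in the skein-valued setting, see also \cite{Parker}.
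Certain choices are made once at $\rho$, among them frames of $T\Lambda$ at its two ends.  The sign is then determined by the linearized operator, together with a
trivialization of $T\Lambda$ along the boundary arc which extends those frames.  It is constant in continuous families of such data with surjective operator,
and is reversed when the trivialization is given a full twist.  The spin structure selects the trivialization up to an even number of twists:
closed up by a fixed trivialization along the capping path, it should lift to a loop in the spin bundle.

\begin{lemma} \label{signs}
The sign of $u_k$ is $e \cdot (-1)^{1 + \sigma(C_k)}$, where $e = \pm 1$ is independent of $k$.  Also, $\sigma(C_1) = 1$.
\end{lemma}
\begin{proof}
Use the tangent frame of $\kappa$ along the capping path, and consider first the signs obtained by trivializing $T\Lambda$ with the tangent frame of $C_k$.
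Rotate $u_1$, together with the germ of $\Lambda$ along its boundary, about the origin of the $x$-plane through angles from $0$ to $\theta_k - \theta_1$.
These rotations preserve $J$, the contact form, and both sheets of $\Lambda$ near $\rho$.  The last carries $u_1$ and its germ to $u_k$ and its germ.
The segment stays in the upper half plane, so the rounded corners, and with them the tangent frames, vary continuously.
Hence these trivializations give all the $u_k$ the same sign $e$.

By definition, $\sigma$ selects the tangent frame of $C_k$ exactly when $\sigma(C_k) = 1$.  This gives the formula.  It holds equally for twisted spin structures,
since by Lemma \ref{knots} the interiors of the disks miss the background chain.

Finally, $C_1$ lies in a disk disjoint from the framing lines, and has rotation number zero there.  Its tangent frame is homotopic to a constant one, so lifts to a loop.
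\end{proof}

\section{The operator equations}

We can now prove the theorem of Scharitzer and Shende \cite[Thm.~7.1]{SS}.

\begin{theorem} \label{main theorem}
Let $\Gamma \subset S^2$ be a trivalent graph as in Section \ref{sec: face}, and $(X, L)$ any filling of $(S^5, \Lambda_\Gamma)$.
Give $L$ any spin structure $\sigma$, and any vector field and 4-chain $(w,W)$ which are standard at infinity, with framing lines $\mathfrak{p}_\Gamma \times \R$ there.
Then for every face $F$ and every vertex $v$ of $F$,
$$\big( a^{-1} [\bigcirc] + [\ell_2]_\sigma + \cdots + [\ell_n]_\sigma \big) \, \Psi_{X,L} = 0.$$
The same holds if $W$ is used as a background class, $\sigma$ is a twisted spin structure, and the operator is read in
$Sk(\Lambda_\Gamma, \mathfrak{p}_\Gamma, (-1)^{\mathfrak{p}_\Gamma})$.
\end{theorem}
\begin{proof}
Suppose the closure of $F$ is an embedded polygon, as it always is when $\Gamma$ has no bridge.  By Remark \ref{deform}, we may assume we are in the situation of
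Section \ref{sec: implant}.  Proposition \ref{curves} and Lemmas \ref{knots} and \ref{signs} give, in either setting,
$$A_\rho = e\, z^{-1} \sum_{k=1}^n (-1)^{1 + \sigma(C_k)} [K_k] = e\, z^{-1} A_{\Gamma, F, v}.$$
Now apply Lemma \ref{recursion}.

\vspace{2mm}

Suppose $\Gamma$ has a bridge.  We show that then {\em every} framed knot in $\Lambda_\Gamma \times \R$ annihilates $\Psi_{X,L}$.  In particular each term of the operator does,
however one resolves any self-crossings of the $\ell_k$.

We quote three facts.  The Legendrian of a graph with a bridge is loose \cite[Sec.~4]{CZ}.  Legendrian embeddings of a surface in $\R^5$ with the same rotation class are
formally isotopic \cite[App.~A]{Murphy}.  Formally isotopic loose Legendrians are Legendrian isotopic \cite[Thm.~1.2]{Murphy}.
Here the rotation class lies in $[\Lambda, U(2)] = H^1(\Lambda, \Z)$ and is detected by the Maslov class, which vanishes.
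So $\Lambda_\Gamma$ is isotopic to $\Lambda_{\Gamma'}$ for any connected $\Gamma'$ with a bridge and with the same number of vertices.

Take for $\Gamma'$ a dumbbell with bigons inserted along its bar, and apply Proposition \ref{curves} to one of its one-sided faces.  There is a single disk, whose boundary projects
to an embedded arc in $\Lambda$.  Whatever the 4-chain has become, the weight of this disk is a unit times the class of its closed-up boundary.
Any knot can be isotoped to consist of this boundary and a capping arc above it, by pulling down a short piece of the knot.  So Lemma \ref{recursion} applies to every knot.
\end{proof}

\begin{remark}
As explained in \cite[Sec.~7]{SS}, the face relation of \cite{SSZ} is the specialization of the twisted statement to the linking skein, for a suitable twisted spin structure.
\end{remark}

\end{document}
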